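\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Power boundedness beyond $1/e$]{Power boundedness at and beyond
the constant $1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Kalton, Montgomery-Smith, Oleszkiewicz and Tomilov proved that an operator
with $\limsup_n n\|T^{n+1}-T^n\|<1/e$ is power bounded. We find the exact
form of this theorem on Hilbert space. For a nonincreasing sequence
$\epsilon_n\ge0$, the condition $n\|T^{n+1}-T^n\|\le 1/e+\epsilon_n$ forces
power boundedness if and only if $\sum\sqrt{\epsilon_n}/n<\infty$, and it then
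forces similarity to a contraction. For every such sequence we determine the
largest possible growth of $\|T^n\|$ up to a bounded additive error. The
extremal operators can be chosen with spectrum $\{1\}$, which answers the
question left open by those authors. After an equivalent renorming, even
$\sigma(T)=\{1\}$ and $\sup_n n\|T^{n+1}-T^n\|\le1/e$ allow
$\|T^n\|\sim e^{-1}\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a bounded operator $T$ on a complex Banach space satisfies
\begin{equation}\label{diff}
 L=\limsup_{n\to\infty}n\|T^{n+1}-T^n\|<\infty .
\end{equation}
By a theorem of Nagy and Zem\'anek \cite{NZ} and Lyubich \cite{Ly1}, the
power-bounded operators with this property are precisely the Ritt operators,
that is, those for which $(\lambda-1)(\lambda I-T)^{-1}$ exists and is bounded
on $|\lambda|>1$. Summing the differences in \eqref{diff} gives only
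$\|T^n\|\le(L+o(1))\log n$. One would like to know when more is true, and in
particular when power boundedness is automatic.

The starting point is Esterle's discovery \cite{Es} that
$n\|T^{n+1}-T^n\|$ cannot be too small if $\sigma(T)=\{1\}$ and $T\ne I$. The
optimal lower bound $1/e$ for its limit inferior was obtained by Kalton,
Montgomery-Smith, Oleszkiewicz and Tomilov \cite{KMOT}, and independently by
Malinen, Nevanlinna, Turunen and Yuan \cite{MNTY}. It leads to the following
result \cite[Theorem 3.1]{KMOT}.

\begin{thm}\label{kmot}
If $L<1/e$, then $T$ is the direct sum of an identity operator and an operator
of spectral radius less than $1$. In particular $T$ is power bounded.
\end{thm}

The same paper contains an operator on $L_1(\R)$ with $L<\infty$ and
$\|T^n\|\approx\log n$, and operators with $L=1/e$ that are not power bounded.
These examples have infinite spectrum, and the authors ask whether
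\eqref{diff} implies power boundedness when $\sigma(T)=\{1\}$. Later work has
extended Esterle's inequality \cite{BCEP}, related \eqref{diff} to weak forms
of the resolvent condition \cite{MNY}, and characterized Ritt operators by
other norm gaps \cite{BGT}, \cite{Ba}. We know of no earlier answer to the
question, nor of a criterion for power boundedness in terms of
$\|T^{n+1}-T^n\|$ alone that goes beyond $1/e$.

In this paper we solve the underlying extremal problem on Hilbert space. Define
\[
 \kappa(L)=\left(\int_0^\infty\frac{ds}{Le^s-s}\right)^{-1}\quad(L>1/e),
 \qquad \kappa(1/e)=0 .
\]
Let $L_1\ge L_2\ge\dots\ge1/e$. We prove in Theorem~\ref{upper} that a Hilbert
space operator with $n\|T^{n+1}-T^n\|\le L_n$ for all large $n$ satisfies
\begin{equation}\label{main}
 \|T^n\|\le\sum_{k=1}^n\frac{\kappa(L_k)}{k}+O(1).
\end{equation}
In Theorem~\ref{sharp} we construct, for every such sequence, an operator with
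$\sigma(T)=\{1\}$ for which \eqref{main} is an equality. Thus the question from
\cite{KMOT} has a negative answer, even on Hilbert space and with $L=1/e$.

Now $\kappa(1/e+\epsilon)$ is of order $\sqrt\epsilon$ for small $\epsilon$. It
follows, for instance, that
\[
 n\|T^{n+1}-T^n\|\le\frac1e+\frac1{(\log n)^p}\qquad(n\text{ large})
\]
implies power boundedness on Hilbert space exactly when $p>2$. Unlike the
hypothesis of Theorem~\ref{kmot}, this one allows $1$ to be a limit point of the
spectrum; every positive contraction satisfies it. Whenever the sum in
\eqref{main} is bounded, $T$ is in fact similar to a contraction
(Theorem~\ref{similar}). The Hilbert norm is essential here: for each
$L\ge1/e$, the trivial bound $L\log n$ is attained on a space isomorphic to
Hilbert space, again with $\sigma(T)=\{1\}$ (Theorem~\ref{banach}).

Let us indicate what is borrowed. Taking high powers of $tAe^{-tA}$ is an idea
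going back to Hille \cite{Hi}. It appears in \cite[\S3]{KMOT}, as does the
passage from $T$ to the semigroup generated by $T-I$. Our examples are built from
integrals of fractional Volterra operators, as used by Lyubich \cite{Ly2} and
modified in \cite[\S2]{KMOT}. Triangular operator matrices are a familiar source
of unbounded powers; see Tomilov and Zem\'anek \cite{TZ}. The step from square
function estimates to similarity is due to Le Merdy \cite{LM}.

All spaces are complex and all operators are bounded. We write
$\re X=(X+X^*)/2$, and inequalities between self-adjoint operators refer to the
usual order. The letter $C$ denotes a constant that may change from line to
line. Unless it is called absolute, it may depend on the given operator and on
the given bounds, as may the terms $O(1)$. Throughout,
\[
 f(s)=se^{-s},\qquad D_n=T^n-T^{n+1},\qquad
 S_n=\sum_{k=1}^n\frac{\kappa(L_k)}k .
\]

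\section{The Growth of Powers}

We begin with some properties of $\kappa$. For $k\ge1$ put
\[
 c_k=\int_0^\infty f(s)^k\,\frac{ds}s=\frac{(k-1)!}{k^k}.
\]
The probability measure $c_k^{-1}f(s)^k\,ds/s$ is the law of the average $Z_k$
of $k$ independent exponential random variables of mean $1$. Since
$c_{k+1}/c_k=(k/(k+1))^{k+1}<1/e$, the sequence $e^kc_k$ decreases, and
$e^kc_k\sim\sqrt{2\pi/k}$ by Stirling's formula. For $L>1/e$ we have
\begin{equation}\label{kappa}
 \frac1{\kappa(L)}=\int_0^\infty\frac{f(s)}{L-f(s)}\,\frac{ds}s
 =\sum_{k=1}^\infty c_kL^{-k}.
\end{equation}
Thus $\kappa$ is increasing, and the numbers $p_k(L)=\kappa(L)c_kL^{-k}$ have
sum $1$. As $\sum k^{-1/2}r^k\sim\sqrt{\pi/(1-r)}$ when $r\uparrow1$, we obtain
\begin{equation}\label{asymp}
 \kappa(1/e+\epsilon)\sim\frac1\pi\sqrt{\frac{e\epsilon}2}
 \qquad(\epsilon\downarrow0).
\end{equation}
Let $q_k(L)=\sum_{j>k}p_j(L)$ for $k\ge0$, and let
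$m(L)=\sum_{k\ge1}kp_k(L)$.

\begin{lemma}\label{scalar}
Fix $K>1/e$. With constants depending only on $K$, we have:
\begin{enumerate}
\item $q_k(L)\le(eL)^{-k}$ and $m(L)\le L/(L-1/e)$ for $L>1/e$;
\item $|\kappa(L)-\kappa(L')|\le C|L-L'|^{1/2}$ for $L,L'\in[1/e,K]$;
\item $\int_{1/e}^K(eL)^k|q_k'(L)|\,dL\le C\sqrt k$ for $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{tail}
 (eL)^kq_k(L)=\kappa(L)\sum_{j=1}^\infty e^{k+j}c_{k+j}(eL)^{-j}.
\end{equation}
This is at most $1$ because $e^{k+j}c_{k+j}\le e^jc_j$. Since
$m=\sum_{k\ge0}q_k$, (1) follows. Differentiating \eqref{kappa} gives
$\kappa'=\kappa m/L$. By (1) and \eqref{asymp} this is at most
$C(L-1/e)^{-1/2}$ on $(1/e,K]$, which proves (2).

Next, $Lp_j'=(m-j)p_j$. These numbers have sum zero, and change sign only once
as $j$ increases, from positive to negative. Hence $q_k'\le0$. Using
$e^{k+j}c_{k+j}\le Ck^{-1/2}$ in \eqref{tail}, we get
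\[
 (eL)^kq_k(L)\le\frac{C\kappa(L)}{\sqrt k\,(eL-1)}
 \le\frac{C}{\sqrt{k(L-1/e)}}\qquad(1/e<L\le K).
\]
So for $1/e<L'<K$, integration by parts and (1) yield
\[
 -\int_{L'}^K(eL)^kq_k'(L)\,dL
 \le1+k\int_{L'}^K(eL)^kq_k(L)\,\frac{dL}L\le C\sqrt k .\qedhere
\]
\end{proof}

We treat continuous time first, and measure it on a logarithmic scale. Given an
operator $A$ on a Hilbert space, write
\[
 F(x)=f(e^xA),\qquad R_k(x)=c_k^{-1}F(x)^k\qquad(x\in\R).
\]
Call $\ell:[0,\infty)\to(1/e,\infty)$ a \emph{majorant} for $A$ if it is
nonincreasing and locally Lipschitz, and $\|F(x)\|<\ell(x)$ for all $x\ge0$. If
a majorant exists, then $F$ is bounded on $\R$.

\begin{thm}\label{continuous}
If $\ell$ is a majorant for $A$, then
\[
 \|e^{-tA}\|\le\int_0^{\log t}\kappa(\ell(x))\,dx+C\qquad(t\ge1).
\]
\end{thm}

The inner product enters through two elementary facts about Cayley transforms.
First, if $\|B\|<1$, then
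\begin{equation}\label{cayley}
 \re\sum_{k=1}^\infty B^k\ge-\tfrac12 I,
\end{equation}
since $I+2\re\sum_{k\ge1}B^k=(I-B^*)^{-1}(I-B^*B)(I-B)^{-1}$. Secondly, if
$M>0$ and $\re X\le MI$, then
\begin{equation}\label{square}
 \|X\|\le2M+\|X^2\|/M .
\end{equation}
Indeed, expanding the squares shows that $\|Xw\|\le\|(2MI-X)w\|$ for all $w$.
With $w=(2MI+X)v$ this reads $\|2MXv+X^2v\|\le\|4M^2v-X^2v\|$, and
\eqref{square} follows.

We shall average \eqref{cayley} over $x$, with $B$ a multiple of $F(x)$. For
this purpose we need to compare the averages of the different $R_k$. Put
$h_k=\log(1+1/k)$. From $R_k'(x)=k(I-e^xA)R_k(x)$ one obtains
\begin{equation}\label{recur}
 R_{k+1}(x)=R_k(x+h_k)-k^{-1}R_k'(x+h_k).
\end{equation}
For $\chi\in C_c^\infty(\R)$ write $R_k[\chi]=\int\chi(x)R_k(x)\,dx$.
Integrating by parts in \eqref{recur}, we find that
\begin{equation}\label{step}
 R_{k+1}[\chi]-R_k[\chi]=R_k[\Delta_k\chi],
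\end{equation}
where, for any smooth function $\chi$,
\begin{align*}
 \Delta_k\chi(x)&=\chi(x-h_k)+k^{-1}\chi'(x-h_k)-\chi(x)\\
 &=(k^{-1}-h_k)\chi'(x-h_k)-\int_0^{h_k}y\,\chi''(x-y)\,dy .
\end{align*}
The second expression shows that
\begin{equation}\label{delta}
 \|\Delta_k\chi\|_1\le k^{-2}(\|\chi'\|_1+\|\chi''\|_1).
\end{equation}

\begin{lemma}\label{test}
Suppose that $L\ge1/e$ and $\|F(x)\|\le L$ for $x\ge a$. If
$\chi\in C_c^\infty(\R)$ is supported in $[a,\infty)$, then, with an absolute
constant $C$,
\[
 \|R_k[\chi]\|\le C(eL)^k(\|\chi\|_1+\|\chi'\|_1+\|\chi''\|_1).
\]
\end{lemma}

\begin{proof}
By \eqref{step}, $R_k[\chi]=R_1[\chi]+\sum_{j<k}R_j[\Delta_j\chi]$. Each
$\Delta_j\chi$ is supported in $[a,\infty)$. On this interval
$\|R_j\|\le L^j/c_j\le C\sqrt j\,(eL)^k$ for $j\le k$. Now use \eqref{delta}
and the convergence of $\sum j^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{continuous}]
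Put $\tau=\log t$ and $S=\int_0^\tau\kappa(\ell(a))\,da$. No constant $C$ below
depends on $\tau$ or $k$. Fix a smooth nondecreasing function $\Phi$ equal to
$0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and define
\[
 Q=\int_0^\tau\int_a^{a+1}\Phi'(x-a)\,\kappa(\ell(a))
   \sum_{k=1}^\infty\left(\frac{F(x)}{\ell(a)}\right)^k dx\,da .
\]
By compactness there is $\rho<1$ such that $\|F(x)\|\le\rho\,\ell(a)$ on the
domain of integration. So the series converges uniformly, and \eqref{cayley}
gives
\begin{equation}\label{reQ}
 \re Q\ge-\tfrac12SI .
\end{equation}

For $k\ge0$ let $W_k(x)=\int_0^\tau q_k(\ell(a))\Phi'(x-a)\,da$. Then
$W_k\in C_c^\infty(\R)$ and $Q=\sum_{k\ge1}R_k[W_{k-1}-W_k]$. By
Lemma~\ref{scalar}(1), $\|R_k[W_k]\|\le C\tau\sqrt k\,\rho^k\to0$. Summation by
parts and \eqref{step} therefore give
\begin{equation}\label{abel}
 Q=R_1[W_0]+\sum_{k=1}^\infty R_k[\Delta_kW_k].
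\end{equation}
We claim that the last sum is bounded independently of $\tau$. Integrating by
parts in $a$, we may write $W_k(x)=\int\Phi(x-a)\,d\mu_k(a)$, where $\mu_k$ is
the signed measure on $[0,\tau]$ given by
\[
 \mu_k=q_k(\ell(0))\,\delta_0-q_k(\ell(\tau))\,\delta_\tau
       +q_k'(\ell(a))\ell'(a)\,da .
\]
The function $\chi_k=\Delta_k\Phi$ is supported in $[0,2]$. Since $\Delta_k$
commutes with differentiation, \eqref{delta} shows that $\chi_k$, $\chi_k'$ and
$\chi_k''$ have $L_1$-norm at most $Ck^{-2}$. Moreover
$\Delta_kW_k=\int\chi_k(\,\cdot-a)\,d\mu_k(a)$. Apply Lemma~\ref{test} to each
translate, with $L=\ell(a)$. Using the monotonicity of $\ell$ and
Lemma~\ref{scalar}, we obtain
\begin{align*}
 \|R_k[\Delta_kW_k]\|&\le Ck^{-2}\int(e\ell(a))^k\,d|\mu_k|(a)\\
 &\le Ck^{-2}\left(2+\int_{1/e}^{\ell(0)}(eL)^k|q_k'(L)|\,dL\right)
 \le Ck^{-3/2}.
\end{align*}
This proves the claim.

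Let $E(x)=\exp(-e^xA)$. Its derivative $-F$ is bounded, and
\[
 R_1[W_0]=\int_0^1\Phi'(y)\bigl(E(y)-E(\tau+y)\bigr)\,dy .
\]
Hence \eqref{abel} implies that $\|Q+E(\tau)\|\le C$. By \eqref{reQ}, the
operator $X=E(\tau)-\frac12I$ satisfies $\re X\le MI$ with $M=\frac12S+C\ge1$.
On the other hand,
\[
 X^2=E(\tau+\log2)-E(\tau)+\tfrac14I
\]
has norm at most $C$. Now \eqref{square} gives $\|E(\tau)\|\le S+C$.
\end{proof}

Poisson averaging carries this result over to discrete time.

\begin{lemma}\label{poisson}
Let $L_1\ge L_2\ge\dots\ge1/e$, and suppose that $n\|D_n\|\le L_n$ for all
large $n$. Then $A=I-T$ has a majorant $\ell$ such that, for $n\ge1$,
\[
 \int_0^{\log n}\kappa(\ell(x))\,dx\le S_n+C .
\]
Furthermore $\|T^n-e^{-nA}\|+\|nD_n-f(nA)\|\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
Increasing finitely many of the $L_n$ changes $S_n$ by $O(1)$, so we may assume
that $n\|D_n\|\le L_n$ for all $n\ge1$. Let $\lambda$ be the piecewise linear
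function with $\lambda(n)=L_n$, taken to be constant on $[0,1]$. If $N$ is a
Poisson random variable with mean $t\ge1$, then
\[
 e^{-tA}=\E\,T^N,\qquad f(tA)=t\,\E\,D_N=\E\,(ND_{N-1}),
\]
where $D_{-1}=0$. The variable $N\|D_{N-1}\|$ is bounded by a constant, and is
at most $\lambda(t/2)+2L_1/t$ when $N-1\ge t/2$. By Chebyshev's inequality the
complementary event has probability at most $C/t$. Hence
$\ell(x)=\lambda(e^x/2)+Ce^{-x}$ is a majorant for a suitable $C>0$. By
Lemma~\ref{scalar}(2),
\[
 \int_0^{\log n}\kappa(\ell(x))\,dx
 \le\int_{1/2}^{n/2}\kappa(\lambda(s))\,\frac{ds}s+C\le S_n+C .
\]

We have $\|D_j\|\le C/(j+1)$, and
$D_j-D_{j+1}=D_{\lfloor j/2\rfloor}D_{\lceil j/2\rceil}$ has norm at most
$C/((j+1)(j+2))$. Summing these bounds, we get
\[
 \|T^j-T^n\|+n\|D_j-D_n\|\le C|j-n|\left(\frac1{j+1}+\frac1{n+1}\right).
\]
Take $t=n$ and $j=N$. Since $\E(N-n)^2=n$ and $\E(N+1)^{-2}\le2/n^2$, the last
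assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

Theorem~\ref{continuous} and Lemma~\ref{poisson} together give our main
estimate.

\begin{thm}\label{upper}
Let $L_1\ge L_2\ge\dots\ge1/e$, and let $T$ be an operator on a Hilbert space
such that $n\|T^{n+1}-T^n\|\le L_n$ for all large $n$. Then
\[
 \|T^n\|\le\sum_{k=1}^n\frac{\kappa(L_k)}k+O(1).
\]
\end{thm}

\section{Similarity to a Contraction}

When $S_n$ is bounded, Theorem~\ref{upper} says that $T$ is power bounded. To
go further we need a lower bound for $\re F(x)$ at each individual $x$.

\begin{lemma}\label{pointwise}
If $\ell$ is a majorant for $A$, then
\[
 \re F(x)\ge-C\bigl(\kappa(\ell(x/2))+e^{-x/8}\bigr)I\qquad(x\ge0).
\]
\end{lemma}

\begin{proof}
Let $r_k(y)=c_k^{-1}f(e^y)^k$ be the density of $\log Z_k$. These functions also
satisfy \eqref{recur}. That identity shows that all derivatives of each $R_k$
are bounded and all derivatives of each $r_k$ are integrable. It also shows that
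$R_k$ and $r_k$ are obtained from $R_1$ and $r_1$ by the same translation and the
same differential operator with constant coefficients. Consequently
\begin{equation}\label{swap}
 r_1*R_k=r_k*F .
\end{equation}

Fix $x\ge0$, and put $b=e^{x/2}$ and $L=\ell(x/2)+e^{-x/4}$. For every real $y$
the operator
\[
 e^{-bA}F(y)=\frac{e^y}{e^y+b}\,f((e^y+b)A)
\]
has norm at most $\ell(x/2)<L$. By \eqref{cayley} and \eqref{swap}, the operator
\begin{align*}
 Y&=\kappa(L)\int r_1(y)\sum_{k=1}^\infty
      \bigl(L^{-1}e^{-bA}F(x-y)\bigr)^k\,dy\\
  &=\sum_{k=1}^\infty p_k(L)\int r_k(y)\,e^{-kbA}F(x-y)\,dy
\end{align*}
satisfies $\re Y\ge-\frac12\kappa(L)I$.

We compare $Y$ with $F(x)$. For $s>0$ we have
$\|A^2e^{-sA}\|\le4s^{-2}\|f(sA/2)\|^2\le Cs^{-2}$. Integrating this gives
$\|(e^{-cA}-I)f(tA)\|\le Cc/t$ for $c,t>0$. As $\E Z_k=1$, it follows that
\[
 \int r_k(y)\,\|(e^{-kbA}-I)F(x-y)\|\,dy\le Ckbe^{-x}.
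\]
The mean of $\log Z_k$ is $(\Gamma'/\Gamma)(k)-\log k$ and its variance is
$(\Gamma'/\Gamma)'(k)$. Both are $O(1/k)$. Since $F'$ and $F''$ are bounded,
Taylor's formula gives $\|(r_k*F)(x)-F(x)\|\le C/k$. Finally
$p_k(L)\le C\kappa(L)k^{-1/2}$, and $m(L)\le Ce^{x/4}$ by
Lemma~\ref{scalar}(1). Therefore
\[
 \|Y-F(x)\|\le C\sum_{k=1}^\infty p_k(L)\left(ke^{-x/2}+\frac1k\right)
 \le Ce^{-x/4}+C\kappa(L).
\]
By Lemma~\ref{scalar}(2), $\kappa(L)\le\kappa(\ell(x/2))+Ce^{-x/8}$, and this
completes the proof.
\end{proof}

\begin{thm}\label{similar}
Let $\epsilon_1\ge\epsilon_2\ge\dots\ge0$ satisfy
$\sum\sqrt{\epsilon_n}/n<\infty$. Let $T$ be an operator on a Hilbert space
such that
\[
 n\|T^{n+1}-T^n\|\le1/e+\epsilon_n
\]
for all large $n$. Then $T$ is a Ritt operator, $T$ is similar to a contraction,
and $T^n$ converges strongly to a projection.
\end{thm}

\begin{proof}
With $L_n=1/e+\epsilon_n$, the sequence $S_n$ is bounded by \eqref{asymp}. So
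$T$ is power bounded by Theorem~\ref{upper}, and hence is a Ritt operator. By
the mean ergodic theorem the space is the direct sum of $\ker(I-T)$ and the
closure of the range of $I-T$. Let $P$ be the associated projection onto
$\ker(I-T)$. Since $\|D_n\|\to0$, we have $T^n\to P$ strongly.

The majorant from Lemma~\ref{poisson} satisfies
$\int_0^\infty\kappa(\ell(x))\,dx<\infty$. Put $X_n=\re D_n$. By
Lemma~\ref{pointwise} with $x=\log n$, the last part of Lemma~\ref{poisson}, and
the integral test, there is a summable sequence $\theta_n\ge0$ such that
$X_n\ge-\theta_nI$. As $\|X_n\|\le C/(n+1)$, the spectral theorem gives
$(n+1)X_n^2\le C(X_n+2\theta_nI)$. Hence
\begin{equation}\label{realsq}
 \sum_{n=0}^{N-1}(n+1)X_n^2
 \le C\Bigl(\re(I-T^N)+2\sum_{n=0}^\infty\theta_nI\Bigr)\le CI .
\end{equation}
Next we have the polynomial identity
\begin{equation}\label{identity}
 (I+T)^2\sum_{n=0}^{N-1}(n+1)D_n^2=I-T^{2N}-N(I+T)D_{2N}.
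\end{equation}
Its right side is bounded in $N$. Also $I+T$ is invertible, because
$-1\in\sigma(T)$ would imply $\|D_n\|\ge2$ for all $n$. Thus the sums
$\sum_{n<N}(n+1)D_n^2$ are bounded. Combining this with \eqref{realsq} and
\[
 D_n^*D_n+D_nD_n^*=4X_n^2-2\re(D_n^2),
\]
we conclude that, for every vector $v$,
\begin{equation}\label{sqfn}
 \sum_{n=0}^\infty(n+1)\bigl(\|D_nv\|^2+\|D_n^*v\|^2\bigr)\le C\|v\|^2 .
\end{equation}

The remaining argument is known \cite{LM}, and is short enough to include. Define
\[
 |v|^2=\|Pv\|^2+\sum_{n=0}^\infty(n+1)\|D_nv\|^2 .
\]
Then $|Tv|\le|v|\le C\|v\|$. The operators $ND_{2N}=(ND_N)(T^N-P)$ tend
strongly to zero. So by \eqref{identity} and \eqref{sqfn},
\[
 |\langle v-Pv,w\rangle|
 =\Bigl|\sum_{n=0}^\infty(n+1)\langle D_nv,D_n^*(I+T^*)^2w\rangle\Bigr|
 \le C|v|\,\|w\| .
\]
Hence $\|v\|\le C|v|$. Thus $|\cdot|$ is an equivalent Hilbert norm in which $T$
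is a contraction.
\end{proof}

\section{Examples with One-Point Spectrum}

We now show that none of the bounds \eqref{main} can be improved. The first step
is to find quasi-nilpotent operators that imitate positive scalars on a given
vector. Let $U=L_2([0,1])$, let $u\in U$ be the constant function $1$, and in
this section let $P$ be the orthogonal projection onto $\C u$. Our Fourier
transform is $\hat g(\xi)=\int g(x)e^{-ix\xi}\,dx$.

\begin{lemma}\label{volterra}
Let $0<\gamma\le1/2$. There is a norm continuous family $(V_z)_{z\ge1}$ of
operators on $U$ such that $\|V_z\|\le1/z$, $\sup_z\|V_z^n\|^{1/n}\to0$, and
\[
 f(tV_z)=f(t/z)P+G_{t,z}+E_{t,z}\qquad(t>0).
\]
Here $G_{t,z}$ and $E_{t,z}$ are norm continuous in $z$, and, with an absolute
constant $C$,
\[
 PG_{t,z}=G_{t,z}P=0,\qquad\|G_{t,z}\|\le\frac1e,\qquad
 \|E_{t,z}\|\le\frac{C\gamma}{tz}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\gamma/z$. The positive function
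\[
 K_z(x)=\int_0^\infty e^{-z\alpha}\,
        \frac{x^{\eta\alpha-1}e^{-x}}{\Gamma(\eta\alpha)}\,d\alpha\qquad(x>0)
\]
has Laplace transform $(z+\eta\log(1+\zeta))^{-1}$ for $\re\zeta\ge0$. In
particular its integral is $1/z$. Let $\tilde V_z$ be convolution with $K_z$ on
$L_2(\R)$, and let $V_z$ be its compression to $U$. Since $K_z$ is supported on
the positive half-line, $f(tV_z)$ is the compression of $f(t\tilde V_z)$. The
Fourier multiplier of $\tilde V_z$ is $1/w$, where
\[
 w=z+\eta\log(1+i\xi),\qquad\re w\ge z,\qquad|\im w|\le\pi\eta/2 .
\]
We have $\partial w/\partial z=2-w/z$, so $|\partial(1/w)/\partial z|\le3$ and
$V_z$ is norm continuous. For any $\omega>0$, conjugation by the multiplication
operator $e^{\omega x}$ on $U$ replaces the kernel by $e^{-\omega x}K_z(x)$.
Hence
\[
 \|V_z^n\|\le e^\omega\bigl(z+\gamma z^{-1}\log(1+\omega)\bigr)^{-n}
 \le e^\omega\bigl(4\gamma\log(1+\omega)\bigr)^{-n/2}.
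\]
As $\omega$ is arbitrary, $\sup_z\|V_z^n\|^{1/n}\to0$.

The points $w$, $\re w$ and $z$ lie in the convex sector $|\arg\zeta|\le\pi/4$.
There the derivative of $\zeta\mapsto f(t/\zeta)$ is $-t^{-1}s^2(1-s)e^{-s}$ with
$s=t/\zeta$, and this is bounded by $C/t$. Comparing $w$ first with $\re w$ and
then with $z$, we obtain
\[
 |f(t/w)|\le\frac1e+\frac{C\eta}t,\qquad
 |f(t/w)-f(t/z)|\le\frac{C\eta}t\,|\log(1+i\xi)| .
\]
Put $Y=f(tV_z)$ and $Y_0=Y-f(t/z)I$. Since $\hat u(\xi)\log(1+i\xi)$ is square
integrable, Plancherel's theorem gives
\[
 \|Y\|\le1/e+C\eta/t,\qquad\|Y_0u\|+\|Y_0^*u\|\le C\eta/t .
\]
Finally,
\[
 Y=f(t/z)P+(I-P)Y(I-P)+Y_0P+PY_0(I-P),
\]
so we may take $G_{t,z}=(I-P)Y(I-P)/\max(1,e\|Y\|)$.
\end{proof}

Let $b\ge0$ be a bounded measurable function on $[1,\infty)$, put
$d\nu=b(z)\,dz/z$, and form the Hilbert space
\[
 H=\C\oplus L_2(\nu;U)\oplus\C .
\]
We decompose $v\in L_2(\nu;U)$ as $v(z)=v_0(z)u+v_1(z)$, where $v_0$ is scalar
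and $v_1(z)\perp u$. Writing $f_t(z)=f(t/z)$, we define operators on $H$ by
\[
 M_t(\alpha,v,\beta)=\Bigl(\int f_t\,(v_0+\beta)\,d\nu,\;
     f_t\,(v_0+\beta)u+G_{t,\cdot}\,v_1,\;0\Bigr).
\]
They depend on $\gamma$ only through $G_{t,z}$. The next lemma reduces both of
our examples to an estimate for $M_t$.

\begin{lemma}\label{model}
Let $|\cdot|$ be an equivalent norm on $H$, and let $L_n\ge1/e$. Suppose that,
for every choice of $\gamma$, we have $|M_t|\le L_n$ whenever $n\ge1$ and
$n\le t<n+1$. Then there is an operator $T$ on $H$ with $\sigma(T)=\{1\}$, such
that $n|T^{n+1}-T^n|\le L_n$ for all $n\ge1$, and the first coordinate of
$T^n(0,0,1)$ is $-\nu([1,n])+O(1)$.
\end{lemma}

\begin{proof}
The norm continuous families $B=(B_z)_{z\ge1}$ of operators on $U$ for which
$\sup_zz\|B_z\|$ is finite form a Banach algebra under this norm. Define
\[
 \pi(B)(\alpha,v,\beta)=\Bigl(\int\langle B_z(v(z)+\beta u),u\rangle\,d\nu(z),\;
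   \bigl(B_z(v(z)+\beta u)\bigr)_z,\;0\Bigr).
\]
As $1/z$ belongs to $L_1(\nu)\cap L_2(\nu)$, this is a bounded linear map into
the operators on $H$. It is multiplicative, because the formula does not involve
$\alpha$ and its last coordinate is zero.

Let $A=\pi(V)$. Then $\|A^{n+1}\|\le C\sup_z\|V_z^n\|$, so $A$ is
quasi-nilpotent, and $T=e^{-A}$ has spectrum $\{1\}$. Since $f$ is entire and
$f(0)=0$,
\[
 f(tA)=\pi(f(tV))=M_t+\pi(E_{t,\cdot}).
\]
Choose $\gamma$ so small that $|f(tA)-M_t|\le1/(2et)$ for all $t>0$. We have
$T^n-T^{n+1}=\int_n^{n+1}f(tA)\,dt/t$. The trapezoid rule gives
$n\log(1+1/n)\le1-1/(2n+2)$, and therefore
\[
 n|T^{n+1}-T^n|\le L_n\left(1-\frac1{2n+2}\right)+\frac1{e(2n+2)}\le L_n .
\]
In the same way $T-T^n=\int_1^nM_t\,dt/t+O(1)$. Thus, up to a bounded error, the
first coordinate of $-T^n(0,0,1)$ is
\[
 \int_1^n\int f(t/z)\,d\nu(z)\,\frac{dt}t
 =\int\bigl(e^{-1/z}-e^{-n/z}\bigr)\,d\nu(z).
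\]
The last integrand is at most $n/z$ for $z>n$, and differs from $1$ by at most
$1/z+z/n$ for $z\le n$. So the integral is $\nu([1,n])+O(1)$.
\end{proof}

\begin{thm}\label{sharp}
Let $L_1\ge L_2\ge\dots\ge1/e$. There is an operator $T$ on a Hilbert space
such that $\sigma(T)=\{1\}$, $n\|T^{n+1}-T^n\|\le L_n$ for all $n\ge1$, and
\[
 \|T^n\|=\sum_{k=1}^n\frac{\kappa(L_k)}k+O(1).
\]
\end{thm}

\begin{proof}
If $S_n$ is bounded, the identity will do. We may therefore assume that
$L_n>1/e$ for all $n$. For $L>1/e$ put $g_L=f/(L-f)$. We first observe that
\begin{equation}\label{criterion}
 \int g_L(t/z)\,d\nu(z)\le1\quad\Longrightarrow\quad\|M_t\|\le L .
\end{equation}
Indeed, the inequality $|a+a'|^2\le|a|^2/\theta+|a'|^2/(1-\theta)$, with
$\theta=f_t(z)/L$, gives
\[
 f_t(z)|v_0(z)+\beta|^2\le L|v_0(z)|^2+Lg_L(t/z)|\beta|^2 .
\]
Under the hypothesis of \eqref{criterion} it follows that
\[
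 \int f_t|v_0+\beta|^2\,d\nu+L\|v_1\|^2\le L(\|v\|^2+|\beta|^2).
\]
On the other hand,
\[
 |\langle M_t(\alpha,v,\beta),(\alpha',v',\beta')\rangle|
 \le\int f_t|v_0+\beta|\,|v_0'+\alpha'|\,d\nu+L\|v_1\|\,\|v_1'\|,
\]
and the Cauchy--Schwarz inequality proves \eqref{criterion}.

When $L_n=L$ is constant, \eqref{kappa} shows that we can take $b=\kappa(L)$. In
general a small correction is needed. There are absolute constants
$a_0,a_1>0$ such that, for all $L>1/e$,
\begin{equation}\label{gL}
 \kappa(L)\int_{1/2}^1g_L(s)\,\frac{ds}s\ge a_0,
 \qquad sg_L(s)\le a_1\quad(s\ge2).
\end{equation}
The second bound holds since $f(s)\le f(2)<1/e$ for $s\ge2$. The left side of the
first equals $\sum_kp_k(L)\,\mathbb P(1/2\le Z_k\le1)$. These probabilities are
positive, and they tend to $1/2$ by the central limit theorem.

For an integer $N\ge1$ and $t>0$ put
\[
 \Lambda(t)=L_{\max(N,\lfloor t\rfloor)},\qquad\psi(t)=\kappa(\Lambda(t)),\qquad
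 d(t)=\frac1t\int_0^t(\psi(z)-\psi(t))\,dz .
\]
As $\psi$ is nonincreasing, $td(t)$ is nonnegative and nondecreasing. Since
$-d(t)/t$ is almost everywhere the derivative of the bounded function
$t^{-1}\int_0^t\psi$, we have $\int_1^\infty d(t)\,dt/t<\infty$. Also
$d\le\kappa(L_N)-\lim_n\kappa(L_n)$, so we can fix $N$ such that $d\le a_0/a_1$.
Define
\[
 b(z)=\psi(2z)\left(1-\frac{a_1}{a_0}\,d(z)\right).
\]
Then $b$ is bounded and nonnegative, and
\[
 \nu([1,n])=\int_1^n\psi(2z)\,\frac{dz}z+O(1)=S_n+O(1).
\]

Fix $t\ge1$ and let $L=\Lambda(t)$. For $z\ge t/2$ we have $b(z)\le\psi(t)$. For
$t\le z\le2t$ we have $d(z)\ge d(t)/2$, and hence the better estimate
\[
 b(z)\le\psi(t)-\frac{a_1}{2a_0}\,d(t)\psi(t).
\]
For $z<t/2$ we use $b(z)\le\psi(t)+(\psi(2z)-\psi(t))$. By \eqref{kappa} and
\eqref{gL},
\[
 \int_0^\infty g_L(t/z)\,b(z)\,\frac{dz}z
 \le1-\frac{a_1}2\,d(t)+\frac{a_1}t\int_0^{t/2}(\psi(2z)-\psi(t))\,dz=1 .
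\]
Thus \eqref{criterion} gives $\|M_t\|\le\Lambda(t)\le L_{\lfloor t\rfloor}$.
Lemma~\ref{model} now provides $T$, with $\|T^n\|\ge S_n-C$. The reverse
estimate is Theorem~\ref{upper}.
\end{proof}

A different norm on the same space shows that, for $L\ge1/e$, nothing better
than the triangle inequality is available in general Banach spaces.

\begin{thm}\label{banach}
For every $L\ge1/e$ there is an operator $T$ on a Banach space isomorphic to
Hilbert space such that $\sigma(T)=\{1\}$, $n\|T^{n+1}-T^n\|\le L$ for all
$n\ge1$, and $\|T^n\|=L\log n+O(1)$.
\end{thm}

\begin{proof}
Take $b=L$, and give $H$ the norm
\[
 |(\alpha,v,\beta)|=\max(|\alpha|,\|v\|)+|\beta| .
\]
We have $\|f_t\|_\infty\le1/e\le L$ and $\|f_t\|_{L_1(\nu)}\le Lc_1=L$. Since
$L>1/4$, we also have $\|f_t\|_{L_2(\nu)}\le\sqrt{Lc_2}=\frac12\sqrt L\le L$. It
follows that $|M_t(\alpha,v,0)|\le L\|v\|$ and $|M_t(0,0,1)|\le L$. Hence
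$|M_t|\le L$, and Lemma~\ref{model} gives an operator with
$|T^n|\ge L\log n-C$. The upper bound is obtained by summing the differences.
\end{proof}

We finish by recording two consequences for Hilbert space operators.

\begin{cor}
Let $\epsilon_1\ge\epsilon_2\ge\dots\ge0$, and let $\mathcal C$ be the class of
Hilbert space operators with $n\|T^{n+1}-T^n\|\le1/e+\epsilon_n$ for all large
$n$. The following are equivalent.
\begin{enumerate}
\item $\sum\sqrt{\epsilon_n}/n<\infty$.
\item Every $T\in\mathcal C$ is similar to a contraction.
\item Every $T\in\mathcal C$ is power bounded.
\item Every $T\in\mathcal C$ with $\sigma(T)=\{1\}$ is power bounded.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{similar} shows that (1) implies (2), and clearly (2) implies (3)
and (3) implies (4). If (1) fails and $L_n=1/e+\epsilon_n$, then $S_n\to\infty$
by \eqref{asymp}, so (4) fails by Theorem~\ref{sharp}.
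\end{proof}

\begin{cor}
Let $L\ge1/e$. Every Hilbert space operator with
$\limsup_nn\|T^{n+1}-T^n\|\le L$ satisfies
\[
 \limsup_{n\to\infty}\frac{\|T^n\|}{\log n}\le\kappa(L),
\]
and equality holds for some such operator with $\sigma(T)=\{1\}$. For $L=1/e$
this says that $\|T^n\|=o(\log n)$, and no better rate holds: given positive
numbers $\delta_n\to0$, there is such an operator with $\sigma(T)=\{1\}$ and
$\|T^n\|\ge\delta_n\log n-C$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{upper} with $L_n=L'>L$, and let $L'\downarrow L$. For
equality apply Theorem~\ref{sharp} with $L_n=L$. For the last assertion, note
that $\kappa$ is an increasing homeomorphism of $[1/e,\infty)$ onto
$[0,\infty)$, and define $L_n$ by $\kappa(L_n)=\sup_{k\ge n}\delta_k$. Then
$L_n\downarrow1/e$ and $S_n\ge\delta_n\log n$, so Theorem~\ref{sharp} applies
again.
\end{proof}

\end{document}
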